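\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Kum}{\mathrm{Kum}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{maintheo}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Frobenius pull-back of rank 2 bundles in genus 2\\ and the thirty invariant lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a curve of genus 2 in characteristic $p=3$, $5$ or $7$. Ducrohet showed that, for general $X$, the Frobenius pull-back map on the moduli space of semi-stable rank 2 bundles with trivial determinant can be recovered from its restrictions to the thirty lines fixed by line bundles of order 2. We give a short proof, valid for every $X$. Squaring the theta coordinates sends the thirty lines onto the edges of two tetrahedra, and it follows at once that no surface of degree at most 7 contains them all.
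\end{abstract}

\section{Introduction}

Let $X$ be a smooth, proper, connected curve of genus 2 over an algebraically closed field $k$ of odd characteristic $p$, let $J$ be its Jacobian, and let $F:X\to X_1$ be the relative Frobenius. Write $M_X$ for the coarse moduli space of semi-stable bundles on $X$ of rank 2 and trivial determinant. Pulling back by $F$ gives a rational map
$$V:M_{X_1}\dashrightarrow M_X,$$
the generalized Verschiebung. Both spaces are isomorphic to $\PP^3$ \cite{NR}, and $V$ is defined by four forms of degree $p$ \cite{LP2}.

One reason to look for these forms is that bundles fixed by an iterate of Frobenius come from representations of the fundamental group \cite{LS}. Laszlo and Pauly found them for $p=3$ in \cite{LP2}, after treating ordinary curves of characteristic 2 in \cite{LP1}.

Ducrohet's idea \cite{Du1} is to use the action of $J[2]$ on $M_X$ by tensor product. Each of the fifteen non-zero elements fixes two lines pointwise. On the corresponding thirty \emph{invariant lines} of $M_{X_1}$, the map $V$ is induced by the Verschiebung of elliptic curves. His main result \cite[Theorem 4.16]{Du1} is the following statement for sufficiently general $X$. We prove it for all $X$ (Theorem \ref{main}).

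\begin{maintheo}
Suppose that $p=3$, $5$ or $7$. Then the restrictions of $V$ to the thirty invariant lines determine $V$: no other rational map $M_{X_1}\dashrightarrow M_X$ defined by forms of degree $p$ has the same restrictions.
\end{maintheo}

The proof in \cite{Du1} follows the Heisenberg action through Frobenius, using theta groups of non-separable type and the ordinarity of $X$ and of its fifteen Prym varieties. It reduces the theorem to the injectivity of the restriction of degree $p$ forms to the lines. Tables of restricted monomials then turn this into linear systems, whose solution is left to the reader. The later version \cite{Du2}, which also covers genus 3, makes the same reduction and again works with monomial bases.

We prove the injectivity directly (Proposition \ref{seven}). After squaring the coordinates, it comes down to one fact: a cubic containing the edges of a certain tetrahedron cannot pass through the vertices of a second one. The passage from forms to maps only requires that the union of the lines be connected and contain no base point of $V$. Thus the proof needs no Prym varieties, no ordinarity, no Heisenberg action on the equations of $V$ and no tables, and it treats the three primes together.

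Some of the ingredients have appeared before. The thirty lines go back to Klein, and the two tetrahedra form a classical desmic pair. Monomials are sorted by the parity of their exponents in \cite[Lemma 4.18]{Du1}. Over $\mathbb C$, the proof of \cite[Lemma 3.2]{PSS} shows by B\'ezout's theorem that no quintic contains the lines; the four quadrics used there are the pull-backs of the faces of our tetrahedron $T$.

\section{The moduli space $M_X$}

\subsection{Preliminaries}

Fix a theta characteristic $\kappa$ on $X$, and let $\Theta\subset J$ be the associated symmetric theta divisor. Put $H=(\ZZ/2\ZZ)^2$ and $\hat H=\mathrm{Hom}(H,\{\pm1\})$. We use two classical results.

\begin{itemize}
\item[(A)] There is an isomorphism $M_X\to|2\Theta|\cong\PP^3$ which sends $[E]$ to a divisor with support $\{j\in J\mid H^0(E\otimes\kappa\otimes j)\neq0\}$ (\cite[\S7, Theorem 2]{NR}; see \cite[\S2]{Os} for odd characteristic). It turns tensor product by $\tau\in J[2]$ into translation by $\tau$. It also turns $b:J\to M_X$, $j\mapsto[j\oplus j^{-1}]$, into the Kummer map, so that $b^*\OO(1)\cong\OO(2\Theta)$.

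\item[(B)] There are an isomorphism $J[2]\cong H\times\hat H$ and homogeneous coordinates $(x_i)_{i\in H}$ on $|2\Theta|$ in which translation by $(a,\chi)$ is the map $(x_i)_i\mapsto(\chi(i)\,x_{i+a})_i$ (\cite[\S1]{Mu1}).
\end{itemize}

\subsection{The invariant lines}

We read off the fixed locus of a non-zero element $(a,\chi)$ from (B). For $a=0$ it is a pair of opposite edges of the coordinate tetrahedron, and all six \emph{coordinate edges} arise in this way.

For $a\neq0$ it consists of the two lines $\{x_{i+a}=\mu\chi(i)x_i \text{ for all } i\}$, where $\mu^2=\chi(a)$. Write $H=\{0,a,a',a'+a\}$. The signs $\chi(a)$ and $\chi(a')$ are arbitrary, so as $\chi$ varies we obtain the eight lines
\begin{equation}\label{lines}
x_a=\mu\,x_0,\qquad x_{a'+a}=\nu\,x_{a'},\qquad\text{where }\ \mu^2=\nu^2=\pm1 .
\end{equation}
The three values of $a$ give 24 such lines, none of which lies in a coordinate plane. Let $\Gamma\subset M_X$ be the reduced union of all thirty lines.

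Consider the squaring map $s:\PP^3\to\PP^3$, $(x_i)\mapsto(u_i)=(x_i^2)$. On its target, put
$$t_\chi=\sum_{i\in H}\chi(i)\,u_i\qquad(\chi\in\hat H).$$
Since $p\neq2$, the four characters are linearly independent over $k$, so the $t_\chi$ form a system of coordinates. Let $T$ be the tetrahedron with faces $t_\chi=0$.

\begin{lem}\label{gamma}
\textup{(1)} The curve $\Gamma$ is connected.

\textup{(2)} Changing the sign of any one coordinate $x_i$ preserves $\Gamma$.

\textup{(3)} The images under $s$ of the lines \eqref{lines} are the six edges of $T$.
\end{lem}

\begin{proof}
(1) The union of the coordinate edges is connected, and the line \eqref{lines} meets the edge $x_{a'}=x_{a'+a}=0$.

(2) A sign change preserves each coordinate edge, and in \eqref{lines} it changes the sign of $\mu$ or of $\nu$.

(3) Put $\varepsilon=\mu^2=\nu^2$. The image of \eqref{lines} is the line $u_a=\varepsilon u_0$, $u_{a'+a}=\varepsilon u_{a'}$. On it, $t_\chi$ vanishes for the two characters with $\chi(a)=-\varepsilon$. So it is an edge of $T$, and the six pairs $(a,\varepsilon)$ give the six edges.
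\end{proof}

\section{The generalized Verschiebung}

\subsection{The Verschiebung along the invariant lines}

Section 2 applies to $X_1$ as well; we write $J_1$, $\Theta_1$, $b_1$ and $\Gamma_1$ for the corresponding objects. The map $V$ is a morphism on the open set of classes $[E]$ such that $F^*E$ is semi-stable (see \cite[Appendix A]{Os}). Write $V=(V_i)_{i\in H}$, where the $V_i$ are forms of the same degree with no common factor. Their common zeros are then exactly the points where $V$ is undefined.

Both parts of the next lemma are known. Part (2) is due to Laszlo and Pauly \cite{LP2}, and we recall the argument indicated in \cite[\S2]{Os}.

\begin{lem}\label{regular}
\textup{(1)} The $V_i$ have no common zero on $\Gamma_1$ or on $b_1(J_1)$.

\textup{(2)} The $V_i$ have degree $p$.
\end{lem}

\begin{proof}
(1) If $E$ is semi-stable but not stable, it is an extension of line bundles of degree 0. So is $F^*E$, which is therefore semi-stable.

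Now let $E$ be stable, with $E\otimes\tau\cong E$ for some $\tau$ of order 2. If $F^*E$ were not semi-stable, it would have a unique line subbundle $L$ of positive degree. The isomorphism $F^*E\otimes F^*\tau\cong F^*E$ would give $L\otimes F^*\tau\cong L$, so $F^*\tau$ would be trivial. This is impossible, because the kernel of $F^*:J_1\to J$ is killed by the odd number $p$.

(2) Let $d$ be the degree. We have $V\circ b_1=b\circ F^*$, so by (1) the isogeny $F^*:J_1\to J$, of degree $p^2$, pulls $\OO(2\Theta)$ back to $\OO(2d\,\Theta_1)$. Taking self-intersections gives $8p^2=8d^2$.
\end{proof}

\subsection{Recovering the Verschiebung from its restrictions}

\begin{theo}\label{main}
Let $X$ be any smooth, proper, connected curve of genus $2$ over an algebraically closed field $k$ of characteristic $p=3$, $5$ or $7$. Let $(V'_i)_{i\in H}$ be forms of degree $p$ on $M_{X_1}$ such that
\begin{equation}\label{agree}
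V'_iV_j=V'_jV_i\quad\text{on }\Gamma_1,\qquad\text{for all }i,j\in H .
\end{equation}
Then there is a scalar $\lambda\in k$ such that $V'_i=\lambda V_i$ for all $i$.
\end{theo}

Condition \eqref{agree} holds as soon as the rational map $(V'_i)$ agrees with $V$ on a dense subset of each invariant line. So this contains the theorem of the introduction. It can also be read as a way of computing $V$, as in \cite[Corollary 4.17]{Du1}.

\begin{cor}\label{compute}
Let $p=3$, $5$ or $7$. For each invariant line $\Delta\subset M_{X_1}$, let $(Q_{\Delta,i})_{i\in H}$ be any binary forms defining the map $V|_\Delta$. Then $(V_i)$ spans the space of solutions $(V'_i)$, in forms of degree $p$, of the linear equations
$$Q_{\Delta,j}\,V'_i|_\Delta=Q_{\Delta,i}\,V'_j|_\Delta\qquad\text{for all }\Delta,\ i,\ j.$$
\end{cor}

\subsection{Proof of Theorem \ref{main}: two tetrahedra}

\begin{prop}\label{seven}
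In any odd characteristic, a form of degree at most $7$ which vanishes on $\Gamma$ is zero.
\end{prop}

\begin{proof}
Suppose that there is a non-zero such form $f$. By Lemma \ref{gamma}(2), and since $p\neq2$, the even and odd parts of $f$ with respect to any variable also vanish on $\Gamma$. We may therefore assume that $f$ is even or odd in each variable, that is,
$$f=m\cdot(g\circ s),\qquad \deg m+2\deg g\le7,$$
where $m$ is a square-free monomial in the $x_i$ and $g$ is a non-zero form.

The monomial $m$ does not vanish identically on any of the lines \eqref{lines}. By Lemma \ref{gamma}(3), $g$ vanishes on the six edges of $T$. In the coordinates $t_\chi$, this says that every monomial of $g$ involves at least three different variables. Hence $\deg g=3$, $\deg m\le1$, and
$$g=\Big(\prod_{\chi\in\hat H}t_\chi\Big)\sum_{\chi\in\hat H}\frac{c_\chi}{t_\chi}\qquad\text{with }c_\chi\in k .$$

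Let $e_i$ $(i\in H)$ be the vertices of the coordinate tetrahedron. As $m$ is 1 or a single variable, it is non-zero at some vertex $e_j$. So $g\circ s$ vanishes on the three coordinate edges through $e_j$, and in particular at all four vertices. Now $s(e_i)=e_i$ and $t_\chi(e_i)=\chi(i)=\pm1$, so we get
$$\sum_{\chi\in\hat H}c_\chi\,\chi(i)=0\qquad\text{for all }i\in H .$$
By independence of characters, every $c_\chi$ is zero. This contradicts $g\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{regular}, the open sets $\{V_i\neq0\}$ cover $\Gamma_1$, and $V'_i/V_i$ is a regular function on $\{V_i\ne0\}$. By \eqref{agree}, these functions glue to a regular function on $\Gamma_1$. It is a constant $\lambda$, because $\Gamma_1$ is projective, reduced and connected (Lemma \ref{gamma}(1)). Using \eqref{agree} again, each form $V'_i-\lambda V_i$ vanishes on all of $\Gamma_1$. It has degree $p\le7$, so it is zero by Proposition \ref{seven} applied to $X_1$.
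\end{proof}

\section{Further remarks}

Nothing in this section is used above.

\begin{rem}
We recall from \cite[\S\S3 and 4.3]{Du1}, which builds on \cite{Mu2}, where the data of Corollary \ref{compute} come from. Let $\pi:\widetilde X\to X$ be the \'etale double cover defined by a non-zero $\tau\in J[2]$. Its Prym variety $P$ is an elliptic curve. Each line fixed by $\tau$ is identified with $P/\{\pm1\}$ by $q\mapsto[\pi_*q\otimes z]$, for a suitable square root $z$ of $\tau$. Mark Frobenius twists by an index 1. Since $\pi$ is \'etale and $z^{p-1}$ is a power of $\tau$, we have
$$F^*(\pi_{1*}q\otimes z_1)\cong\pi_*(F^*q)\otimes z^p\cong\pi_*(F^*q)\otimes z\qquad(q\in P_1).$$
So on the twisted line, $V$ is induced by the Verschiebung $P_1\to P$, which is computed from division polynomials in \cite[\S5]{Du1}.
\end{rem}

\begin{rem}
The bound in Proposition \ref{seven} is sharp. Write $H=\{00,01,10,11\}$. The octic
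$$x_{00}\,x_{01}\,(x_{10}^2+x_{11}^2)\,\big((x_{00}^2-x_{01}^2)^2-(x_{10}^2-x_{11}^2)^2\big)$$
vanishes on the coordinate edges and on the lines \eqref{lines}. For $p\geq11$, adding a non-zero degree $p$ multiple of the corresponding octic on $M_{X_1}$ to one of the $V_i$ changes the map but not its restriction to $\Gamma_1$. Thus Theorem \ref{main} holds for no larger prime, in agreement with the dimension count in \cite[\S4.4]{Du1}.
\end{rem}

\begin{rem}
For $p=11$, the restrictions of $V$ to $\Gamma_1$ and to the Kummer quartic $\Kum_{X_1}=b_1(J_1)$ together still determine $V$. Indeed, suppose that \eqref{agree} holds on the connected set $\Gamma_1\cup\Kum_{X_1}$. The gluing argument gives $V'_i-\lambda V_i=K G_i$, where $K$ is the equation of the quartic and $G_i$ is a form of degree 7, with $KG_i$ vanishing on $\Gamma_1$. No invariant line lies on the quartic, since a non-zero $\tau$ fixes $[j\oplus j^{-1}]$ only when $j^2=\tau$. So $G_i$ vanishes on $\Gamma_1$, and it is zero by Proposition \ref{seven}.
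\end{rem}

\end{document}
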